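\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage,parskip}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CR{{\mathscr R}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBZ{{\mathbb Z}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\Tor}{Tor}
\newcommand\spn[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Asphericity for unimodular arrangements]
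{On the $K(\pi,1)$-problem for unimodular hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex hyperplane arrangement is called unimodular if its matroid can be represented by a totally unimodular matrix. Graphic and cographic arrangements are the basic examples.

Our first main theorem solves the $K(\pi,1)$-problem for this class: a unimodular arrangement has an aspherical complement if and only if its matroid comes from a chordal graph. The same condition characterizes the unimodular arrangements with a Koszul Orlik--Solomon algebra. Whenever it fails, the fundamental group contains a free abelian group whose rank exceeds that of the arrangement.

The critical case is the cographic arrangement of $K_{3,3}$, which is formal and clean and all of whose proper localizations and restrictions are aspherical. It is excluded by our second main theorem, a new obstruction to asphericity. This obstruction is read off from the intersection lattice, applies to arbitrary complex arrangements, and may be tested on any restriction.
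\end{abstract}

\maketitle

\section{Introduction}

One of the oldest problems on complex hyperplane arrangements is to decide when the complement $M(\CA)$ of an arrangement $\CA$ is aspherical. In that case $\CA$ is called a \emph{$K(\pi,1)$-arrangement}. Simplicial arrangements are $K(\pi,1)$ by work of Deligne \cite{deligne}, and so are supersolvable ones, by Falk and Randell \cite{fr85} and Terao \cite{terao}. No general characterization is in sight, and there are few natural classes for which the answer is known completely, cf.~\cite{fr87}, \cite{fr00}, \cite{muecksch}.

One such class is that of graphic arrangements. The arrangement of a graph is $K(\pi,1)$ precisely when the graph is chordal, see e.g.~\cite[\S 3.2]{ddp}. The reason is that a chordless cycle produces a localization which is not \emph{formal} (see \S\ref{ssect:formality}), whereas all localizations of a $K(\pi,1)$-arrangement are formal.

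An arrangement is said to be \emph{unimodular} if its matroid is regular, i.e.~representable by a totally unimodular matrix. This class contains the graphic arrangements and is closed under matroid duality. Here formality no longer decides the matter. Let $\CR$ be the arrangement which the nine entries define on the space of complex $3\times 3$-matrices with vanishing row and column sums. It has rank $4$, and its matroid is the cographic matroid of $K_{3,3}$. The arrangement $\CR$ is formal, and it satisfies Yoshinaga's necessary condition for asphericity \cite{yoshinaga}. As all its proper localizations and restrictions are supersolvable, it also passes M\"ucksch's recent restriction test \cite[Thm.~4.1]{muecksch}, see Example \ref{ex:tests}.

Our first main result settles the $K(\pi,1)$-problem for all unimodular arrangements. At the same time it settles the rational version of the problem, since $M(\CA)$ is a rational $K(\pi,1)$-space if and only if the rational Orlik--Solomon algebra $A(\CA)$ is Koszul \cite{py}. We write $G(\CA)$ for the fundamental group of $M(\CA)$.

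\begin{theorem}
\label{thm:unimodular}
For a unimodular arrangement $\CA$ of rank $r$, the following are equivalent:
\begin{itemize}
\item[(i)] $\CA$ is $K(\pi,1)$;
\item[(ii)] $G(\CA)$ has no subgroup isomorphic to $\BBZ^{r+1}$;
\item[(iii)] $A(\CA)$ is Koszul;
\item[(iv)] $\CA$ is supersolvable;
\item[(v)] the matroid of $\CA$ is the cycle matroid of a chordal graph.
\end{itemize}
\end{theorem}

For graphic arrangements, the equivalence of (iii) and (v) is due to Schenck and Suciu \cite{ss}. For general arrangements, (iii) does not imply (iv), as Le, Lowen and McCullough \cite{llm} have shown. The freeness of arrangements with regular matroids was studied recently by Liang and Wang \cite{lw}.

Theorem \ref{thm:unimodular} answers several general questions within the unimodular class. Falk and Randell ask whether asphericity depends only on the matroid \cite[Prob.~3.8]{fr00}, and M\"ucksch asks whether it is passed to restrictions \cite[Prob.~1.5]{muecksch}. Moreover, in rank $3$ asphericity is detected by the cohomological dimension $\cd G(\CA)$, by a theorem of Randell \cite{randell} in the form given in \cite[Thm.~2.7]{muecksch}. We obtain this criterion in every rank.

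\begin{corollary}
\label{cor:consequences}
Among unimodular arrangements, asphericity depends only on the intersection lattice and is inherited by restrictions. A unimodular arrangement $\CA$ is $K(\pi,1)$ if and only if $\cd G(\CA)=r(\CA)$.
\end{corollary}

In order to deal with $\CR$, we introduce a test which applies to every complex arrangement.

\begin{defn}
\label{def:isolated}
An intersection $X\in L(\CA)$ of rank $2$ is called \emph{isolated} if $|\CA_X|\ge 3$ and for every $Y\in L(\CA)$ of rank $3$ with $Y\subset X$ there is an $X'\in L(\CA)$ of rank $2$ such that
\[
\CA_Y=\CA_X\cup\CA_{X'}\quad\text{and}\quad \CA_X\cap\CA_{X'}\neq\varnothing .
\]
\end{defn}

The inclusions $M(\CA)\subseteq M(\CA_X)$, for $X$ of rank $2$, combine to give a homomorphism
\[
\rho_\CA: G(\CA)\longrightarrow \prod_{X\in L_2(\CA)}G(\CA_X).
\]
Our second main result reads as follows.

\begin{theorem}
\label{thm:test}
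Let $\CA$ be a $K(\pi,1)$-arrangement and let $\CB=\CA^Z$ be a non-empty restriction of $\CA$, possibly $\CA$ itself.
\begin{itemize}
\item[(i)] Every subgroup of $G(\CB)$ on which $\rho_\CB$ is injective has cohomological dimension at most $r(\CB)$.
\item[(ii)] $\CB$ has at most $r(\CB)-1$ isolated intersections.
\end{itemize}
\end{theorem}

The arrangement $\CR$ has six isolated intersections, so it is not $K(\pi,1)$, and neither is any arrangement which has $\CR$ as a restriction.

Part (i) of Theorem \ref{thm:test} strengthens \cite[Thm.~4.1]{muecksch}, which concerns free abelian subgroups that inject into the first homology group, and its proof builds on the arguments in \cite[\S 4]{muecksch}. The strengthening is needed for part (ii), as the subgroups attached to isolated intersections lie in the commutator subgroup. The map $\rho_\CA$ and its relation to products of free groups were investigated by Cohen, Falk and Randell \cite{cfr}, and for graphic arrangements by Cohen and Falk \cite{cf}. We stress that Theorem \ref{thm:test} does not decide whether asphericity is inherited by restrictions in general.

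The article is structured as follows. In \S\ref{sect:prelims} we fix notation and collect the facts we need on arrangement groups, formality and regular matroids. Theorem \ref{thm:test} is proved in \S\ref{sec:test}. Theorem \ref{thm:unimodular} and Corollary \ref{cor:consequences} are proved in \S\ref{sec:unimodular}. The combinatorial part of that proof relies on Seymour's decomposition theorem \cite{seymour} and on the theorem of M\"oller, M\"ucksch and R\"ohrle \cite{mmr} that local formality is passed to restrictions. We finish with some examples in \S\ref{sec:complements}.

Our standard references are \cite{ot} for arrangements and \cite{oxley} for matroids.

\section{Recollections and Preliminaries}
\label{sect:prelims}

\subsection{Arrangements and their groups}
\label{ssect:groups}

Let $\CA$ be a finite set of linear hyperplanes $H=\ker\alpha_H$ in a finite-dimensional vector space $V$. Except in \S\ref{ssect:formality}, the ground field is $\BBC$. We write $L(\CA)$ for the lattice of intersections, $r(X)$ for the codimension of $X\in L(\CA)$, $L_k(\CA)$ for the set of intersections of rank $k$, and $r(\CA)$ for the largest rank that occurs. The \emph{localization} at $X$ is $\CA_X=\{H\in\CA\mid X\subseteq H\}$, and the \emph{restriction} to $X$ is the arrangement $\CA^X=\{H\cap X\mid H\in\CA\setminus\CA_X\}$ in $X$.

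For $H\in\CA$, let $w_H:G(\CA)\to\BBZ$ be the winding number of $\alpha_H$. These maps identify the abelianization of $G(\CA)$ with $\BBZ^\CA$. The loop $t\mapsto e^{2\pi it}x$ defines a central element $z_\CA$ with $w_H(z_\CA)=1$ for all $H$. If $r(\CA)=2$, then $G(\CA)\cong\BBZ\times F$, where $F$ is free of rank $|\CA|-1$.

For $X\in L(\CA)$, let $\rho_X:G(\CA)\to G(\CA_X)$ be the map induced by inclusion. Choose $x\in M(\CA^X)$ and a small ball $B$ about $0$ in a linear complement of $X$, and put $B^\circ=B\cap M(\CA_X)$. The slice $x+B^\circ$ lies in $M(\CA)$, and its inclusion into $M(\CA_X)$ is a homotopy equivalence. After choosing a path to the base point, we get a homomorphism $\iota_X:G(\CA_X)\to G(\CA)$ with $\rho_X\iota_X=\mathrm{id}$ and $w_H\iota_X=0$ for $H\notin\CA_X$.

\begin{lemma}
\label{lem:torus}
For $Y\in L(\CA)$, there is an injective homomorphism $G(\CA_Y)\times\BBZ^{r(\CA)-r(Y)}\to G(\CA)$ which is also injective on abelianizations.
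\end{lemma}

\begin{proof}
By induction along a maximal chain above $Y$, we may suppose that $r(Y)=r(\CA)-1$. Consider $(g,n)\mapsto\iota_Y(g)z_\CA^n$. We recover $n$ by applying $w_H$ for some $H\notin\CA_Y$, and then $g$ by applying $\rho_Y$. The same works for the abelianizations.
\end{proof}

We use Zariski's theorem in the following form, see \cite{hl}, \cite[Thm.~2.2]{muecksch}.

\begin{theorem}
\label{thm:zariski}
Suppose that an affine line $\Lambda\subseteq V$ meets each $H\in\CA$ in exactly one point, and that these points are distinct. Then $\pi_1(\Lambda\cap M(\CA))\to G(\CA)$ is surjective.
\end{theorem}

\subsection{Aspherical and Koszul arrangements}
\label{ssect:kpi1}

The space $M(\CA)$ has the homotopy type of a complex of dimension $r(\CA)$. So if $\CA$ is $K(\pi,1)$, then every subgroup of $G(\CA)$ has cohomological dimension at most $r(\CA)$. By an observation of Oka, every localization of a $K(\pi,1)$-arrangement is $K(\pi,1)$ \cite[Lem.~1.1]{paris}.

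The algebra $A(\CA)=H^*(M(\CA),\BBQ)$ is \emph{Koszul} if $\Tor^{A(\CA)}_i(\BBQ,\BBQ)$ is concentrated in degree $i$ for all $i$. In that case $A(\CA)$ is quadratic, and the power series $1/\Poin(A(\CA),-t)$ has non-negative coefficients. Sending the generators indexed by $\CA\setminus\CA_X$ to zero exhibits $A(\CA_X)$ as a graded algebra retract of $A(\CA)$. Hence the Koszul property is passed to localizations as well.

Supersolvable arrangements are $K(\pi,1)$ \cite{fr85}, \cite{terao}, and their Orlik--Solomon algebras are Koszul \cite{sy}. The cycle matroid of a chordal graph is supersolvable \cite{stanley}.

\subsection{Formality and binary matroids}
\label{ssect:formality}

An arrangement over an arbitrary field is \emph{formal} if the linear relations among the $\alpha_H$ are spanned by those with three terms. It is \emph{locally formal} if all its localizations are formal. We require the following result, \cite[Thm.~1.2, Cor.~1.3]{mmr}.

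\begin{theorem}
\label{thm:mmr}
Over any field, every restriction of a locally formal arrangement is locally formal.
\end{theorem}

We regard a simple binary matroid as a finite set $E$ of non-zero vectors in an $\BBF_2$-vector space, and write $\spn{F}$ for the span of $F\subseteq E$. A subset $F$ is a \emph{flat} if $F=E\cap\spn F$. A \emph{relation} is a subset of $E$ with sum zero. Relations form a vector space under the symmetric difference $\triangle$, and this space determines the matroid. The minimal non-empty relations are the \emph{circuits}, and a \emph{triangle} is a circuit with three elements.

We call a simple matroid \emph{chordal} if none of its flats is a circuit with four or more elements. The cycle matroid of a simple graph is chordal if and only if the graph is. The first assertion of the next lemma is well known, cf.~\cite{cfk}.

\begin{lemma}
\label{lem:chordal}
A simple binary matroid $E$ is chordal if and only if, for each flat $F$, every relation in $F$ is a sum of triangles in $F$. In that case the simplification of every contraction of $E$ is chordal.
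\end{lemma}

\begin{proof}
A circuit with four or more elements contains no triangle, so the condition is sufficient. Conversely, let $E$ be chordal and let $C\subseteq F$ be a circuit with $|C|\ge4$. There is an $e\in E\cap\spn C$ outside $C$. Then $e\in F$, and $e$ is the sum of a subset $I\subset C$ with $2\le|I|\le|C|-2$. So $C$ is the sum of the two smaller relations $I\cup\{e\}$ and $(C\setminus I)\cup\{e\}$. Since every relation is a disjoint union of circuits, the condition follows by induction on the size of a relation.

Thus $E$ is chordal if and only if the arrangement over $\BBF_2$ with defining forms $E$ is locally formal. The last assertion now follows from Theorem \ref{thm:mmr}.
\end{proof}

\subsection{Regular matroids}
\label{ssect:regular}

Regular matroids are binary, and their minors are regular. For a partition $E=E_1\sqcup E_2$ of a matroid, put $\kappa(E_1,E_2)=r(E_1)+r(E_2)-r(E)$. This number is the same for a matroid and its dual. We need the following part of Seymour's decomposition theorem, see \cite{seymour}, \cite[Ch.~13]{oxley}.

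\begin{theorem}
\label{thm:seymour}
Let $E$ be a regular matroid which is neither graphic, nor cographic, nor isomorphic to $R_{10}$. Then there are $k\in\{1,2,3\}$ and a partition $E=E_1\sqcup E_2$ with
\begin{equation}
\label{eq:sep}
\kappa(E_1,E_2)\le k-1\quad\text{and}\quad |E_1|,|E_2|\ge 2^{k-1}.
\end{equation}
\end{theorem}

Here $R_{10}$ is a simple matroid of rank $5$ on ten elements without triangles. By Lemma \ref{lem:chordal}, it is not chordal.

We denote the cographic matroid of a graph $\Gamma$ by $M^*(\Gamma)$. Its circuits are the minimal edge cuts of $\Gamma$, and its flats are the complements of the unions of cycles of $\Gamma$. Deleting edges of $\Gamma$ corresponds to contracting them in $M^*(\Gamma)$, and vice versa. If $\Gamma$ is planar, then $M^*(\Gamma)$ is graphic.

\section{Proof of Theorem \ref{thm:test}}
\label{sec:test}

We write $G'$ for the commutator subgroup of a group $G$. The next proposition explains the role of Definition \ref{def:isolated}.

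\begin{proposition}
\label{prop:normal}
If $X\in L_2(\CA)$ is isolated, then $\iota_X(G(\CA_X)')$ is a normal subgroup of $G(\CA)$.
\end{proposition}

\begin{proof}
Since $M(\CA^X)$ is connected, different choices for $\iota_X$ give conjugate subgroups. We may assume that $r(\CA)\ge3$. We apply Theorem \ref{thm:zariski} to a line which runs close to $X$.

The hyperplanes of $\CA^X$ are the $Y\in L_3(\CA)$ contained in $X$, and the sets $\CA_Y\setminus\CA_X$ partition $\CA\setminus\CA_X$. As $X$ is isolated, for each such $Y$ there are independent linear forms $u,v,w$ and scalars $a_i,b_j$ such that $\CA_Y=\CA_X\cup\CA_{X'}$, where
\begin{equation}
\label{eq:coordinates}
\CA_X=\{\ker u\}\cup\{\ker(v-a_iu)\}_i,\qquad
\CA_{X'}=\{\ker u\}\cup\{\ker(w-b_ju)\}_j .
\end{equation}
Note that $u$ and $v$ vanish on $X$, and that $Y=X\cap\ker w$.

Let $N$ be a linear complement of $X$ in $V$. Choose generic affine maps $\lambda:\BBC\to X$ and $\nu:\BBC\to N$. Then $\lambda^{-1}(Y)$ is a single point $s_Y$ for $Y\in\CA^X$, $\nu^{-1}(H)$ is a single point $t_H$ for $H\in\CA_X$, and all these points are distinct. Choose disjoint closed discs $D_Y$ and $D_H$ about them and a base point $t_0$ outside the discs. Join $t_0$ to the boundary of each disc by a simple arc, such that the arcs meet each other only in $t_0$ and meet the discs only in their end points. Let $K$ be the union of the arcs, the discs $D_H$ and the circles $\partial D_Y$. Then $K$ is compact and $\lambda(K)\subseteq M(\CA^X)$.

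Let $B\subset N$ be a ball about $0$ and put $B^\circ=B\cap M(\CA_X)$. If $B$ is small enough, then the following hold for all $Y\in\CA^X$:
\begin{itemize}
\item[(a)] $\lambda(K)+B$ meets no hyperplane of $\CA\setminus\CA_X$;
\item[(b)] $\lambda(D_Y)+B$ meets no hyperplane of $\CA\setminus\CA_Y$;
\item[(c)] in the notation of \eqref{eq:coordinates}, $|w/u|>\max_j|b_j|$ on $\lambda(\partial D_Y)+B^\circ$.
\end{itemize}
Put
\[
U=\lambda(K)+B^\circ\cong K\times B^\circ
\quad\text{and}\quad
U_Y=(\lambda(D_Y)+B)\cap M(\CA_Y).
\]
By (a) and (b), these are subsets of $M(\CA)$.

Now let $f=\lambda+\varepsilon\nu$ for a small $\varepsilon>0$, so that $\varepsilon\nu$ maps $K$ and all the $D_Y$ into $B$. For $H\in\CA_X$, the only zero of $\alpha_H\circ f$ is $t_H$. For $H\in\CA_Y\setminus\CA_X$, the function $\alpha_H\circ f$ has a single zero, which lies in the interior of $D_Y$. These zeros are distinct. Indeed, two members of $\CA_Y\setminus\CA_X$ intersect in $X'\subset\ker u$, and $f(D_Y)$ misses $\ker u\in\CA_X$. By Theorem \ref{thm:zariski}, the group $G(\CA)=\pi_1(M(\CA),f(t_0))$ is therefore generated by loops of two kinds:
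\begin{itemize}
\item[(1)] loops in $U$;
\item[(2)] loops $p\gamma p^{-1}$, where $p$ is the image under $f$ of the arc from $t_0$ to a point $t_1\in\partial D_Y$, and $\gamma$ is a loop in $U_Y$.
\end{itemize}

Let $C$ be the image of $\pi_1(\lambda(t_0)+B^\circ)'$ in $G(\CA)$. We have to show that $C$ is normal. Since $U\cong K\times B^\circ$, loops of the first kind normalize $C$. For the same reason, transport along a path $p$ as in (2) carries $C$ to the image of $\pi_1(\lambda(t_1)+B^\circ)'$. So it suffices to show that the latter group has normal image in $\pi_1(U_Y)$.

The set $\lambda(D_Y)+B$ is a convex neighborhood of $\lambda(s_Y)\in Y$ in a $3$-dimensional affine space transversal to $Y$. Hence $U_Y\to M(\CA_Y)$ is a homotopy equivalence. By \eqref{eq:coordinates}, so is
\[
(u,\,v/u,\,w/u):U_Y\longrightarrow \BBC^\times\times(\BBC\setminus\{a_i\}_i)\times(\BBC\setminus\{b_j\}_j).
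\]
Thus $\pi_1(U_Y)\cong G(\CA_X)\times F$, where $G(\CA_X)$ comes from the first two factors and $F$ from the third. The group $\pi_1(\lambda(t_1)+B^\circ)$ projects isomorphically onto $G(\CA_X)$. By (c), its projection to $F$ factors through the fundamental group of the exterior of a disc, which is cyclic. So its commutator subgroup is mapped onto $G(\CA_X)'\times\{1\}$, and this is a normal subgroup.
\end{proof}

\begin{corollary}
\label{cor:abelian}
If $\CA$ has $s\ge1$ isolated intersections, then $G(\CA)$ has a subgroup isomorphic to $\BBZ^{s+1}$ on which $\rho_\CA$ is injective.
\end{corollary}

\begin{proof}
Let $X_1,\dots,X_s$ be the isolated intersections and put $C_i=\iota_{X_i}(G(\CA_{X_i})')$. Then $\rho_{X_i}$ maps $C_i$ isomorphically onto $G(\CA_{X_i})'$. This is a non-trivial free group, because $|\CA_{X_i}|\ge3$. For $j\ne i$, the slice used to define $\iota_{X_i}$ lies in a convex set which meets at most one hyperplane of $\CA_{X_j}$. So $\rho_{X_j}\iota_{X_i}$ has cyclic image, and $\rho_{X_j}(C_i)=1$. It follows that $C_i\cap C_j=1$. By Proposition \ref{prop:normal}, both subgroups are normal, so they commute.

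Choose $1\ne c_i\in C_i$. The elements $z_\CA,c_1,\dots,c_s$ commute pairwise. Suppose that $\rho_\CA$ kills $z_\CA^{n}c_1^{n_1}\cdots c_s^{n_s}$. Taking the winding number about a member of $\CA_{X_1}$ gives $n=0$. Applying $\rho_{X_i}$ then gives $n_i=0$.
\end{proof}

We turn to restrictions. Let $Z\in L(\CA)$ and $\CB=\CA^Z$. Let $B$ be the closed unit ball in a linear complement of $Z$, and put $B^\circ=B\cap M(\CA_Z)$. Choose a continuous function $\delta:M(\CB)\to\mathbb R_{>0}$ such that $x+\delta(x)B$ meets no hyperplane of $\CA\setminus\CA_Z$, and define
\[
\varphi:M(\CB)\times B^\circ\to M(\CA),\qquad (x,y)\mapsto x+\delta(x)y .
\]
Fixing a point $y_0\in B^\circ$, we obtain a homomorphism $j_\CA:G(\CB)\to G(\CA)$. Up to a change of base point, it does not depend on $\delta$, as the admissible functions $\delta$ form a convex set. We have
\begin{equation}
\label{eq:winding}
w_H\, j_\CA=0\ \text{ for } H\in\CA_Z,\qquad
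w_H\, j_\CA=w_{H\cap Z}\ \text{ for } H\in\CA\setminus\CA_Z .
\end{equation}
When $Z$ is a hyperplane, $j_\CA$ is essentially the map of \cite[Lem.~3.1]{muecksch}. The next lemma carries the arguments of \cite[Thms.~4.1, 4.2]{muecksch} over to an arbitrary $Z$. We use the standard fact that $\cd(G\times\BBZ)=\cd G+1$.

\begin{lemma}
\label{lem:tube}
Let $\CA$ be $K(\pi,1)$. Then $\cd j_\CA(G(\CB))\le r(\CB)$. If $r(\CB)=2$, then $j_\CA$ is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:torus}, applied to $\CA_Z$ and $Y=V$, the group $\pi_1(B^\circ)\cong G(\CA_Z)$ has a subgroup $T\cong\BBZ^{r(Z)}$ on which $(w_H)_{H\in\CA_Z}$ is injective. The map $\varphi$ preserves these winding numbers, and they vanish on the image of $j_\CA$. So $\varphi$ induces an embedding of $j_\CA(G(\CB))\times T$ in $G(\CA)$. This gives $\cd j_\CA(G(\CB))\le r(\CA)-r(Z)=r(\CB)$.

Let $r(\CB)=2$ and write $G(\CB)=\BBZ\times F$ with $F$ free of finite rank. By \eqref{eq:winding}, the kernel $Q$ of $j_\CA$ lies in $G(\CB)'=F'$. So the image of $j_\CA$ is $\BBZ\times F/Q$, and $\cd F/Q\le1$. By Stallings' theorem \cite{stallings}, $F/Q$ is free. It has the same abelianization as $F$, hence the same rank. Finitely generated free groups are Hopfian, so $Q=1$.
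\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $X\in L_2(\CB)$. Then $X\in L(\CA)$, the localization $\CA_X$ is $K(\pi,1)$, and $(\CA_X)^Z=\CB_X$. By Lemma \ref{lem:tube}, $j_{\CA_X}:G(\CB_X)\to G(\CA_X)$ is injective. The two compositions
\[
G(\CB)\xrightarrow{\ j_\CA\ }G(\CA)\xrightarrow{\ \rho_X\ }G(\CA_X)
\quad\text{and}\quad
G(\CB)\xrightarrow{\ \rho_X\ }G(\CB_X)\xrightarrow{\ j_{\CA_X}\ }G(\CA_X)
\]
are induced by homotopic maps, as one sees by interpolating linearly between the two functions $\delta$. Consequently $\ker j_\CA\subseteq\ker\rho_\CB$. So a subgroup on which $\rho_\CB$ is injective embeds in $j_\CA(G(\CB))$, and (i) follows from Lemma \ref{lem:tube}. Part (ii) follows from (i) and Corollary \ref{cor:abelian}, applied to $\CB$.
\end{proof}

\section{Proof of Theorem \ref{thm:unimodular}}
\label{sec:unimodular}

We first treat the two kinds of arrangements that have to be excluded.

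\begin{lemma}
\label{lem:obstructions}
Let $\CA$ be an arrangement whose matroid is a circuit with four or more elements, or is isomorphic to $M^*(K_{3,3})$. Then $G(\CA)$ contains $\BBZ^{r(\CA)+1}$, and $A(\CA)$ is not Koszul.
\end{lemma}

\begin{proof}
For a circuit with $m\ge4$ elements, $\CA$ is generic of rank $m-1\ge3$. So $G(\CA)\cong\BBZ^m$, by \cite{hattori}. The algebra $A(\CA)$ is the quotient of an exterior algebra by a single relation of degree $m-1$, so it is not quadratic.

The matroid $M^*(K_{3,3})$ has rank $4$. Its flats of rank $3$ are the complements of the cycles of $K_{3,3}$. The six $6$-cycles give the perfect matchings, which are independent sets. The nine $4$-cycles give the unions of the stars of two adjacent vertices. Each of the six stars is a flat of rank $2$ with three elements, and two adjacent stars share an edge. Hence the six stars give isolated intersections. By Corollary \ref{cor:abelian}, $G(\CA)$ contains $\BBZ^7$.

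The other $18$ flats of rank $2$ have two elements each. So the Betti numbers of $M(\CA)$ are $b_1=9$, $b_2=6\cdot2+18=30$ and $b_3=9\cdot4+6=42$, and $b_4=20$ because the Euler characteristic vanishes. Thus
\[
\Poin(A(\CA),-t)=(1-t)(1-2t)(1-6t+10t^2).
\]
The zeros of smallest modulus are $(3\pm i)/10$. By Pringsheim's theorem, a power series with non-negative coefficients and finite radius of convergence $R$ is singular at $R$. Therefore $1/\Poin(A(\CA),-t)$ has a negative coefficient, and $A(\CA)$ is not Koszul.
\end{proof}

It remains to show that there are no further obstructions. The exceptional role of $M^*(K_{3,3})$ among chordal binary matroids has been observed before, see \cite{cfk} and \cite{do}, and compare \cite{lw}. We give a complete proof of the statement we need.

\begin{proposition}
\label{prop:structure}
A simple regular matroid which is chordal and has no flat isomorphic to $M^*(K_{3,3})$ is the cycle matroid of a chordal graph.
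\end{proposition}

In the next three lemmas, $E$ is a chordal simple binary matroid. A \emph{splitting} of $E$ is a pair of proper flats $F_1,F_2$ with $E=F_1\cup F_2$. Its \emph{order} is $\dim(\spn{F_1}\cap\spn{F_2})$.

A partition as in \eqref{eq:sep} yields a splitting of order at most $2$. For, $|E_i|\ge2^{k-1}$ forces $r(E_i)\ge k$ for $i=1,2$. Then $r(E_i)<r(E)$ for $i=1,2$, and we may take the flats spanned by $E_1$ and $E_2$.

\begin{lemma}
\label{lem:guts}
If $F_1$, $F_2$ and $F_1\cup F_2$ are flats of $E$, then $F_1\cap F_2$ spans $\spn{F_1}\cap\spn{F_2}$.
\end{lemma}

\begin{proof}
Let $x$ be the sum of $I_1\subseteq F_1$ and also the sum of $I_2\subseteq F_2$. By Lemma \ref{lem:chordal}, the relation $I_1\triangle I_2$ is a sum of triangles in $F_1\cup F_2$. Each of these has two elements in one of the flats $F_i$, and so is contained in it. Hence $I_1\triangle I_2=C_1\triangle C_2$ for relations $C_i\subseteq F_i$. The set $I_1\triangle C_1=I_2\triangle C_2$ lies in $F_1\cap F_2$ and has sum $x$.
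\end{proof}

\begin{lemma}
\label{lem:gluing}
If $E$ has a splitting of order at most $2$ and all proper flats of $E$ are graphic, then $E$ is graphic.
\end{lemma}

\begin{proof}
Choose a splitting $(F_1,F_2)$ of minimal order $d$, and put $W=\spn{F_1}\cap\spn{F_2}$. By Lemma \ref{lem:guts}, $F_1\cap F_2=E\cap W$ spans $W$. We claim that it is all of $W\setminus\{0\}$. If not, then $d=2$, $F_1\cap F_2=\{a,b\}$, and $c=a+b\notin E$.

Suppose first that each $F_i$ contains a circuit $C_i$ through $a$ and $b$. Let $P_i\subseteq F_i$ be the flat spanned by $C_i\setminus\{a,b\}$. Then $c\in\spn{P_i}$, and $a\notin\spn{P_i}$ because $C_i\setminus\{b\}$ is independent. So $\spn{P_i}\cap W=\spn c$. The modular law gives
\[
(\spn{P_1}+\spn{P_2})\cap\spn{F_i}=\spn{P_i}+\spn c=\spn{P_i}\qquad(i=1,2).
\]
Hence $P_1\cup P_2$ is a flat. However, $\spn{P_1}\cap\spn{P_2}=\spn c$ and $P_1\cap P_2=\varnothing$. This contradicts Lemma \ref{lem:guts}.

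So we may assume that $a$ and $b$ lie in different connected components of $F_1$. Then $F_1=P\sqcup Q$ with $a\in P$, $b\in Q$ and $\spn{F_1}=\spn P\oplus\spn Q$. Since $F_2\ne E$, we have $\spn{F_1}\ne W$. Exchanging $a$ and $b$ if necessary, we get $\dim\spn P\ge2$. Suppose that $x\in\spn P$ equals $y+y'$ with $y\in\spn Q$ and $y'\in\spn{F_2}$. Then $x+y\in W=\spn a\oplus\spn b$, so $x\in\spn a$. Thus $\spn P\cap\spn{Q\cup F_2}=\spn a$. It follows that the flats spanned by $P$ and by $Q\cup F_2$ form a splitting of order $1$, contrary to the choice of $d$. This proves the claim.

So $F_1\cap F_2$ is empty, a single element or a triangle. Let $\Gamma_i$ be a graph with cycle matroid $F_i$. In each $\Gamma_i$, the set $F_1\cap F_2$ is the edge set of a complete subgraph on $d+1$ vertices. Glue $\Gamma_1$ and $\Gamma_2$ along these subgraphs, identifying edges with the same name. The cycle space of the resulting graph is the sum of the cycle spaces of $\Gamma_1$ and $\Gamma_2$, as the two graphs are glued along a connected subgraph. The space of relations of $E$ is the same sum, because it is spanned by triangles, each of which lies in $F_1$ or in $F_2$. Hence $E$ is graphic.
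\end{proof}

\begin{lemma}
\label{lem:cographic}
If $E$ is cographic, is not graphic and has no splitting of order at most $2$, then $E\cong M^*(K_{3,3})$.
\end{lemma}

\begin{proof}
There is no partition as in \eqref{eq:sep}. In particular, $E$ is $3$-connected. So $E=M^*(\Gamma)$ for a simple $3$-connected graph $\Gamma$, see \cite[\S 8.1]{oxley}, and $\Gamma$ is not planar. We proceed in four steps.

(1) \emph{$\Gamma$ is cubic.} For a vertex $v$, the graph $\Gamma-v$ is $2$-connected. So the star of $v$ is a minimal edge cut, and its complement is a union of cycles. Thus the star is both a circuit and a flat of $E$. As $E$ is chordal, $v$ has degree $3$.

(2) \emph{An edge cut with a cycle on each side has at least four edges.} Otherwise it has exactly three edges. Let $E_1$ consist of the edges on one side together with one edge of the cut, and let $E_2=E\setminus E_1$. Then $|E_1|,|E_2|\ge4$, and at most three vertices are incident with both $E_1$ and $E_2$. Computing ranks in the cycle matroid of $\Gamma$, we get $\kappa(E_1,E_2)\le2$. This is a partition as in \eqref{eq:sep}, a contradiction.

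(3) \emph{$\Gamma$ has no two disjoint cycles.} Suppose that $D_1$ and $D_2$ are disjoint cycles. By (2) and Menger's theorem, they are joined by four edge-disjoint paths whose inner vertices avoid $D_1\cup D_2$. By (1), these paths are vertex-disjoint. Let $\Gamma_0$ be the union of the two cycles and the four paths. Then $M^*(\Gamma_0)$ is a contraction of $E$, and the edges of the paths form a flat of it. This flat is the cographic matroid of $\Gamma_0/(D_1\cup D_2)$, a graph consisting of two vertices joined by four paths. Its simplification is a circuit with four elements. This contradicts Lemma \ref{lem:chordal}.

(4) \emph{$\Gamma=K_{3,3}$.} Let $n$ be the number of vertices, and let $D$ be a shortest cycle, of length $g$. It has no chord, so exactly $g$ edges leave it. By (3), the remaining $n-g$ vertices span a forest. Counting edges gives $3n/2\le 2g+(n-g-1)$, that is, $n\le2g-2$. If $g\ge5$, then no two vertices of $D$ have a common neighbor outside $D$, for this would give a cycle of length at most $\lfloor g/2\rfloor+2<g$. But then $n\ge2g$. So $g\le4$ and $n\le6$. The simple cubic graphs on at most six vertices are $K_4$, the triangular prism and $K_{3,3}$, and the first two are planar.
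\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
The hypotheses are passed to flats. So by induction we may assume that all proper flats of the given matroid $E$ are graphic. Suppose that $E$ is not graphic. By Lemma \ref{lem:gluing}, it has no splitting of order at most $2$, and hence no partition as in \eqref{eq:sep}. Since $R_{10}$ is not chordal, Theorem \ref{thm:seymour} shows that $E$ is cographic. Lemma \ref{lem:cographic} now gives $E\cong M^*(K_{3,3})$, which is excluded. So $E$ is the cycle matroid of a simple graph, and this graph is chordal because $E$ is.
\end{proof}

We now have all the ingredients for our first main theorem.

\begin{proof}[Proof of Theorem \ref{thm:unimodular}]
By \S\ref{ssect:kpi1}, (v) implies (iv), (iv) implies (i) and (iii), and (i) implies (ii).

Suppose that (v) fails. By Proposition \ref{prop:structure}, there is a $Y\in L(\CA)$ such that the matroid of $\CA_Y$ is a circuit with four or more elements or is isomorphic to $M^*(K_{3,3})$. By Lemma \ref{lem:obstructions}, $G(\CA_Y)$ contains $\BBZ^{r(Y)+1}$. So $G(\CA)$ contains $\BBZ^{r+1}$, by Lemma \ref{lem:torus}, and (ii) fails. Again by Lemma \ref{lem:obstructions}, $A(\CA_Y)$ is not Koszul. So (iii) fails as well, by \S\ref{ssect:kpi1}.
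\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:consequences}]
Condition (v) of Theorem \ref{thm:unimodular} depends only on $L(\CA)$. It is passed to restrictions, since the simplification of a contraction of a chordal graph is chordal. By Lemma \ref{lem:torus}, we always have $\cd G(\CA)\ge r(\CA)$. Equality follows from (i), and it implies (ii).
\end{proof}

\section{Complements and examples}
\label{sec:complements}

We first substantiate the claims about $\CR$ made in the introduction.

\begin{example}
\label{ex:tests}
Direct all edges of $K_{3,3}$ from one color class to the other. Then the matrices with vanishing row and column sums are the flows on $K_{3,3}$, so the matroid of $\CR$ is $M^*(K_{3,3})$. The relations among the nine entries are spanned by the row and column sums. Hence $\CR$ is formal.

By the proof of Lemma \ref{lem:obstructions}, a localization of rank $3$ is Boolean or has the matroid of $K_4$ minus an edge. Deleting an edge from $K_{3,3}$ leaves a subdivision of $K_4$. So the restriction of $\CR$ to any of its hyperplanes has the matroid of $K_4$, which is self-dual. Thus all proper localizations and restrictions of $\CR$ are supersolvable.

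A real arrangement is \emph{clean} if every choice of open half-spaces which is consistent on each localization of rank $2$ defines a chamber. Yoshinaga showed that complexified real $K(\pi,1)$-arrangements are clean \cite[Thm.~5.1]{yoshinaga}, see also \cite{ddp}. For $\CR$, a choice of half-spaces is an orientation of $K_{3,3}$. It is consistent in rank $2$ if and only if no vertex is a source or a sink, and it defines a chamber if and only if it is strongly connected. Suppose that an orientation without sources and sinks is not strongly connected. Then it has an initial and a terminal strong component which are distinct, and each of them contains a cycle. But $K_{3,3}$ has no two disjoint cycles. So $\CR$ is clean.

Nevertheless, $G(\CR)$ contains $\BBZ^7$, while $r(\CR)=4$.
\end{example}

The arrangement $\CR$ belongs to a family in which the number of isolated intersections is unbounded.

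\begin{example}
\label{ex:grids}
Let $m,n\ge3$. Let $\alpha_1,\dots,\alpha_m$ be pairwise non-proportional linear forms on $\BBC^2$, and likewise $\beta_1,\dots,\beta_n$. Let $\CR_{m,n}$ be the arrangement in $\BBC^2\otimes\BBC^2$ defined by the forms $\alpha_i\otimes\beta_j$, so that $\CR_{3,3}\cong\CR$. In the dual projective space, these forms are the intersection points of $m$ lines of one ruling of a smooth quadric with $n$ lines of the other. A plane through a line on the quadric meets the quadric in that line and in one line of the other ruling. So all $m+n$ lines give isolated intersections. By Corollary \ref{cor:abelian}, $G(\CR_{m,n})$ contains $\BBZ^{m+n+1}$. By Theorem \ref{thm:test} and Oka's observation, no restriction of a localization of a $K(\pi,1)$-arrangement has the lattice of $\CR_{m,n}$.
\end{example}

\begin{remark}
Theorem \ref{thm:unimodular} fails as soon as subdeterminants $\pm2$ are admitted. The arrangement defined by
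\[
xyz(x+y)(x+z)(y+z)(x+y+z)
\]
is simplicial, and so it is $K(\pi,1)$ by \cite{deligne}. Its matroid is the non-Fano matroid, which is not supersolvable.
\end{remark}

\end{document}
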